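# Quantum Sensing at the Dephasing Limit with Small Memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit with coherence time $T_2$, operated as a Ramsey interferometer, reaches the sensitivity $\sqrt{2e}/(\gamma\sqrt{T_2})$. Quantum mechanics allows a further factor $\sqrt e$, which the known optimal schemes gain only as the number of entangled qubits tends to infinity. We show that small systems come close to this limit if they are never read out completely. Every protocol that prepares, controls and then measures a $D$-dimensional system misses the optimal Fisher information by a fraction of at least $D^{-2}$. Partial readout reduces the fraction to $O[(\ln D/D)^4]$. For one sensor qubit and one oscillator with mean occupation $\bar n$, the fraction is $(8\bar n^2+8\bar n+1)^{-2}$, which is optimal among linear readouts. For $M$ dephasing qubits without auxiliary qubits it is $O(M^8\,16^{-M})$, whereas spin squeezing leaves a fraction of order at least $M^{-1/2}$. The fourth-power law extends to general noisy channels. Even a single qubit with no memory exceeds the Ramsey information rate by 14%.

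## I. Introduction

How large must a quantum sensor be to reach the best sensitivity that its dephasing allows? The usual benchmark is the slope-detection formula in the review by Degen, Reinhard and Cappellaro (2017). For a qubit with coupling $\gamma$, exponential dephasing time $T_2$, ideal readout and no dead time, it reads

$$v_{\min}=\frac{\sqrt{2e}}{\gamma\sqrt{T_2}} . \tag{1}$$

The formula belongs to one way of running an experiment, in which the sensor is initialized, exposed, read out and initialized again.

The room for improvement is known. Entanglement can remove at most the factor $\sqrt e$ (Huelga *et al.*, 1997; Escher *et al.*, 2011), and arbitrary adaptive control does no better (Demkowicz-Dobrzański *et al.*, 2017; Sekatski *et al.*, 2017). Spin squeezing reaches this limit for infinitely many qubits (Ulam-Orgikh and Kitagawa, 2001). Zhou and Jiang (2020, 2021) reached the corresponding limit for general noise by squeezing an unbounded number of error-corrected qubits. Zhou, Manes and Jiang (2024) removed the noiseless ancillas, again asymptotically.

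Less is known about small sensors. Matrix product states of modest bond dimension perform well numerically (Jarzyna and Demkowicz-Dobrzański, 2013), and adaptive protocols with small ancillas can be optimized for a finite number of steps (Kurdziałek *et al.*, 2024). Santos and Nimmrichter (2026) constructed a protocol for dephasing in which a $d$-level memory outperforms classical memory, without claiming optimality. For one qubit, Hecht *et al.* (2024) improved on Ramsey interferometry with a continuous drive. Their gain per unit time relies on energy relaxation and vanishes for pure dephasing.

In this paper we derive explicit relations between the size of a sensor and its distance from the limit. We first bound all protocols of the conventional type, including the optimal constructions just cited. We then construct protocols that surpass this bound. Their common feature is that information leaves the system gradually while quantum coherence is kept from one readout to the next.

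### Content

Section II defines the model and summarizes the results. Section III derives the limit of the conventional protocol. Section IV treats a single qubit, and Section V adds one oscillator. Section VI passes to finite memories and general noise. Section VII shows that an ensemble of noisy qubits can serve as its own memory. Section VIII discusses limitations and open questions.

## II. Definitions

### A. Sensor and control

We consider $M$ qubits with Pauli operators $X_j,Y_j,Z_j$. A static signal $V$ shifts their frequency by $\omega=\gamma V$, and they dephase at the rate $\Gamma=1/T_2$:

$$\dot\rho=\sum_{j=1}^M\Big(-\frac{i\omega}{2}[Z_j,\rho]+\frac{\Gamma}{2}(Z_j\rho Z_j-\rho)\Big). \tag{2}$$

During an interval $\tau$, each qubit is therefore rotated about $Z$ by an independent Gaussian angle with mean $\omega\tau$ and variance $2\Gamma\tau$. We write $q=e^{-\Gamma\tau}$.

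Our assumptions on control are the ones under which the known limits are derived and attained.

1. Between intervals of free evolution, any quantum instrument (an operation with classical outcomes) can be applied instantly and without error.
2. Classical storage is free.
3. A *memory* is a quantum system that feels neither signal nor noise. Apparatus that is measured or discarded within one instrument does not count as memory.

### B. Efficiency

A protocol of duration $T$ returns a number $S$. Its sensitivity at the operating point $\omega=0$ is $v_{\min}=\sqrt{T\,\mathrm{Var}\,S}/|\partial_V\langle S\rangle|$, taken for long $T$. Any other known operating point can be moved to zero by a counter-rotation. We define the *efficiency* $\eta$ by

$$v_{\min}=\frac1\gamma\sqrt{\frac{2}{\eta MT_2}},\qquad \eta=\frac{2\Gamma\,(\partial_\omega\langle S\rangle)^2}{MT\,\mathrm{Var}\,S}. \tag{3}$$

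Equation (1) corresponds to $\eta=1/e$, and the fundamental limit is $\eta=1$. We call a value *attainable* if protocols reach it or come arbitrarily close to it.

### C. Cyclic and parallel protocols

A *cyclic protocol* is a sequence of cycles of the following form.

1. A state is prepared and a duration $t$ is chosen. Both may depend on the results of earlier cycles.
2. The system evolves under arbitrary control, including error correction. Intermediate outcomes may steer the control, but they are not passed to the readout or to the estimator.
3. An arbitrary measurement is made on the quantum system, which ends the cycle.

This class contains the basic protocol of Degen *et al.* (2017) and the squeezing and error-correction schemes cited above.

A *parallel protocol* is a cyclic protocol without control in step 2. For any input state, with or without ancillas, its Fisher information per cycle is at most $M^2t^2/[1+M(e^{2\Gamma t}-1)]$ (Escher *et al.*, 2011). Hence

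$$\frac1\eta\ \ge\ 1+\Gamma t+\frac1{2\Gamma tM}\ \ge\ 1+\sqrt{\frac2M}. \tag{4}$$

Table I collects our results.

| Resources | Comparison | Attained here |
|---|---|---|
| One qubit | Ramsey: $\eta=0.368$ | $\eta>0.419$ |
| Qubit and oscillator | All cyclic: $1-\eta\ge[e(2\bar n+1)]^{-2}$ | $1-\eta=(8\bar n^2+8\bar n+1)^{-2}$ |
| Qubit and $d$ levels | All cyclic: $1-\eta\ge(2d)^{-2}$ | $1-\eta=O[(\ln d/d)^4]$ |
| Eight qubits | All parallel: $\eta\le2/3$ | $\eta>0.90$ |
| $M$ qubits | All parallel: Eq. (4). All cyclic: $1-\eta\ge4^{-M}$ | $1-\eta=O(M^8\,16^{-M})$ |

*Table I. Summary of results. The cyclic bounds are derived in Section III.*

## III. The limit of cyclic protocols

**Result 1.** *A cyclic protocol that reads out a system of dimension $D$ satisfies*

$$1-\eta\ge D^{-2}. \tag{5}$$

*If the system is one qubit and one oscillator with mean occupation at most $\bar n$ at readout, then $1-\eta\ge[e(2\bar n+1)]^{-2}$.*

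To see this, divide a cycle of length $t$ at the control times. (Continuous control is a limit of fine divisions.) Let $\Phi$ be the sum of all random rotation angles over all qubits and intervals. It is Gaussian with variance $2\Gamma Mt$.

The result $o$ of the readout depends on $\omega$ only through the angles. At $\omega=0$, the derivative of their log-likelihood is $\Phi/2\Gamma$. The Fisher information of $o$ is therefore

$$F=\frac{\mathrm{Var}\,\mathbb E[\Phi|o]}{4\Gamma^2}=\frac{Mt}{2\Gamma}\Big(1-\frac{\mathbb E\,\mathrm{Var}(\Phi|o)}{\mathrm{Var}\,\Phi}\Big). \tag{6}$$

This link between Fisher information and Bayesian phase estimation was used by Macieszczak *et al.* (2014).

For Gaussian $\Phi$, the rate-distortion bound gives $\mathbb E\,\mathrm{Var}(\Phi|o)\ge e^{-2I}\,\mathrm{Var}\,\Phi$, where $I$ is the mutual information between $\Phi$ and $o$ (Cover and Thomas, 2006). By the theorem of Holevo (1973), $I$ is at most the entropy of the average state at readout. This entropy is at most $\ln D$. For a qubit and an oscillator, it is at most $\ln2$ plus the thermal entropy

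$$(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n=\int_{\bar n}^{\bar n+1}(1+\ln z)\,dz\le1+\ln(\bar n+\tfrac12).$$

The Fisher informations of successive cycles add by the chain rule, and $(\partial_\omega\langle S\rangle)^2/\mathrm{Var}\,S$ cannot exceed their sum. This proves both statements.

## IV. A single qubit

We begin with the simplest departure from the cyclic protocol.

**Result 2.** *One qubit without memory attains $\eta>0.419$. Its sensitivity is below $2.19/(\gamma\sqrt{T_2})$, compared with $2.33/(\gamma\sqrt{T_2})$ in Eq. (1).*

### A. Partial readout

Let $|\pm\rangle$ be the eigenstates of $X$. After every interval $\tau$, apply the instrument

$$K_\pm=\frac{1}{\sqrt2}\Big(|+\rangle\langle+|\;+\;r\,|-\rangle\langle-|\;\pm\; i\sqrt{1-r^2}\,|+\rangle\langle-|\Big), \tag{7}$$

and let $S$ be the sum of the outcomes $\pm1$. For $r=0$ this is a Ramsey readout followed by a reset. For $0<r<1$ it is a weak measurement of $Y$ followed by a rotation, an operation used for state stabilization by Brańczyk *et al.* (2007).

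Direct multiplication gives three properties.

1. $K_\pm^\dagger K_\pm=(1\pm\sqrt{1-r^2}\,Y)/2$.
2. Averaged over outcomes, $1-\langle X\rangle$ is multiplied by $r^2$ and $\langle Y\rangle$ by $r$.
3. For $\rho=(1+PX)/2$, one has $K_+\rho K_+^\dagger-K_-\rho K_-^\dagger=r\sqrt{1-r^2}\,(1-P)\,Y/2$.

### B. Sensitivity

Consider the steady state just before a readout. By property 2, its polarization $P=\langle X\rangle$ obeys $P=q[1-r^2(1-P)]$. Its response $y'=\partial_\omega\langle Y\rangle$ obeys $y'=qry'+\tau P$. Thus

$$P=\frac{q(1-r^2)}{1-qr^2},\qquad y'=\frac{\tau P}{1-qr}.$$

By property 1, the mean outcome has slope $\sqrt{1-r^2}\,y'$. By all three properties, outcomes that are $j\ge1$ steps apart have covariance $(1-r^2)(1-P)(qr)^j$. Summing the covariances gives

$$\eta=\frac{2\Gamma\tau\,(1-r^2)P^2}{(1-qr)\,[\,1-qr+2qr(1-r^2)(1-P)\,]}. \tag{8}$$

For small $r$ this is $2\Gamma\tau q^2[1+2q^2r+O(r^2)]$, so the Ramsey protocol is not even a local optimum. For $q=3/4$ and $r=2/5$, we find $P=63/88$ and $\eta=0.4196\ldots$, which proves Result 2.

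## V. Sensing with an oscillator memory

**Result 3.** *One qubit and one oscillator, whose mean occupation at the operating point never exceeds $\bar n$, attain*

$$\eta=1-\frac1{(8\bar n^2+8\bar n+1)^2}. \tag{9}$$

*No linear readout of a single oscillator, in the sense of Section V.E, does better.*

For $\bar n=1$ this gives $\eta=288/289$. For all $\bar n\ge1/3$, Eq. (9) exceeds the cyclic limit of Result 1.

The idea is to record only the *change* of $Y$ during a short Ramsey shot. The projection noise of the initial state then cancels. The memory collects these changes as a displacement, which is read out slowly through a squeezed port. The first ingredient is a version of the perturbative codes of Zhou and Jiang (2020, 2021). The second is known in optical interferometry as internal squeezing (Peano *et al.*, 2015; Korobko *et al.*, 2017).

### A. The protocol

The memory has quadratures $[x,p]=i$ and starts in the vacuum. Choose $u>1/2$, an interval $\tau$ and a coupling $\lambda$. Set

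$$\nu=\frac1{8u^2},\qquad\sigma^2=\lambda^2(1-q^2),\qquad s=\frac{\sigma^2}{1-2\nu},\qquad\kappa=\frac{(1-\nu)s}{u}, \tag{10}$$

with $\lambda$ small enough that $\kappa\le1$. One shot consists of five steps.

1. The qubit is reset to $|+\rangle$.
2. The gate $\exp(i\lambda qYp)$ is applied.
3. The qubit evolves freely for a time $\tau$.
4. The gate $\exp(-i\lambda Yp)$ is applied.
5. A fresh probe mode with quadratures $[a,b]=i$ is prepared in a squeezed vacuum with $\langle a^2\rangle=s$ and $\langle b^2\rangle=1/4s$. The Gaussian unitary
$$x\to(1-\kappa)x+a,\qquad a\to y=\kappa x-(1-\nu)a \tag{11}$$
is applied, and $y$ is measured.

The output $S$ is the sum of $y$ over $N$ shots. No feedback is needed.

The map (11) is an invertible change of position coordinates, so the momenta transform with its inverse transpose:

$$p\to\frac{(1-\nu)p+\kappa b}{1-\nu+\nu\kappa}. \tag{12}$$

### B. Signal and noise

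We work in the Heisenberg picture, with a fresh qubit and a fresh random angle $\theta$ in each shot. Steps 2–4 leave $p$ unchanged and add to $x$ the increment

$$\delta=\lambda\big[(\cos\theta-q)Y+\sin\theta\,\tilde X\big].$$

Here $\tilde X$ is $X$ rotated about $Y$ by the angle $2\lambda qp$. It anticommutes with $Y$, so $\delta^2=\lambda^2(1+q^2-2q\cos\theta)$. Averaging over $\theta$ and the fresh qubit gives

$$\overline{\delta}=\lambda q\sin(\omega\tau)\cos(2\lambda qp),\qquad \overline{\delta^2}\,\big|_{\omega=0}=\sigma^2. \tag{13}$$

At $\omega=0$ the operator $\overline\delta$ vanishes. Each increment is then uncorrelated with all earlier variables and with every probe quadrature $a$.

Step 5 satisfies $x_{\rm after}+y=x_{\rm before}+\nu a$. The sum of the outcomes therefore telescopes:

$$S=\sum_{k=1}^N(\delta_k+\nu a_k)+x_0-x_N. \tag{14}$$

Here $x_0$ is the initial position and $x_N$ the position after the last shot. Only the fraction $\nu$ of the probe noise accumulates.

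### C. Occupation of the memory

By Eq. (12), $p$ is a centered Gaussian variable whose distribution does not depend on $\omega$. Its variance moves monotonically from $1/2$ to the fixed point

$$\frac{\kappa}{4s\nu\,[2(1-\nu)+\nu\kappa]}\le\frac{\kappa}{8s\nu(1-\nu)}=u .$$

Hence $\langle p^2\rangle\le u$ at all times.

At $\omega=0$, one shot maps $\langle x^2\rangle$ to $(1-\kappa)^2(\langle x^2\rangle+\sigma^2)+s$. This map preserves the bound

$$\langle x^2\rangle\le\frac{s+\sigma^2}{\kappa(2-\kappa)}=\frac{2u}{2-\kappa}\le u(1+\kappa).$$

Within a shot, the gates add at most $\lambda^2$. The mean occupation $(\langle x^2\rangle+\langle p^2\rangle-1)/2$ is therefore at most

$$u-\tfrac12+\tfrac12(\kappa u+\lambda^2)=u-\tfrac12+O(\lambda^2). \tag{15}$$

### D. Sensitivity

Since $\langle x_N^2\rangle$ is bounded, Eq. (14) gives

$$\mathrm{Var}\,S=N(\sigma^2+\nu^2s)+O(\sqrt N),\qquad \frac{\sigma^2}{\sigma^2+\nu^2s}=1-\frac{\nu^2}{(1-\nu)^2}.$$

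The mean is $\langle S\rangle=\sum_k[1-(1-\kappa)^{N-k+1}]\langle\delta_k\rangle$. Using Eq. (13) and the Gaussian distribution of $p$, we obtain

$$\partial_\omega\langle S\rangle\ge(N-1/\kappa)\,\lambda q\tau\,e^{-2\lambda^2q^2u}.$$

For $N\to\infty$, Eq. (3) becomes

$$\eta\ \ge\ \frac{2\Gamma\tau}{e^{2\Gamma\tau}-1}\;e^{-4\lambda^2q^2u}\,\Big[1-\frac1{(8u^2-1)^2}\Big]. \tag{16}$$

This holds for finite $\tau$ and $\lambda$, without approximation. Letting $\tau,\lambda\to0$, with $u$ approaching $\bar n+\frac12$ from below, gives Eq. (9).

As an example, take $u=3/2$, $\tau=T_2/20$ and $\lambda=0.1$. The occupation stays below $1.01$, and $\eta>0.897$. The prefactor $\sqrt{2e}=2.33$ in Eq. (1) falls below $1.50$, while the fundamental limit is $\sqrt2=1.41$.

### E. Optimality among linear readouts

We now consider continuous-time models in which the sensor displaces the memory by a Brownian motion $\Phi$. It has unit variance rate and a drift proportional to $\omega$. By Eq. (6), direct observation of this drift can give at most $\eta=1$.

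A *linear readout* of $\mathbf r=(x,p)$ is a model of the form

$$d\mathbf r=A\mathbf r\,dt+\mathbf e\,d\Phi+d\boldsymbol\xi,\qquad dS=\mathbf c\cdot\mathbf r\,dt+d\xi_S .$$

All coefficients are constant and $A$ is stable. The centered quantum white noises $\xi_x,\xi_p,\xi_S$ are independent of $\Phi$, and have constant covariances and scalar commutators. The record $S$ is classical, so it commutes with $\mathbf r$ at equal times. The class includes damping, detuning, parametric driving, squeezed inputs and instantaneous linear feedback. As for linear amplifiers (Caves, 1982), commutators bound the added noise.

Define $\mathbf l$ by $\mathbf c=-A^{\mathsf T}\mathbf l$. If $\mathbf l\cdot\mathbf e=0$ there is no signal, so we may scale $S$ to make $\mathbf l\cdot\mathbf e=1$. Then

$$d(S+\mathbf l\cdot\mathbf r)=d\Phi+d\chi,\qquad d\chi=\mathbf l\cdot d\boldsymbol\xi+d\xi_S .$$

Hence $\eta\le1/(1+\mathcal N)$, where $\mathcal N$ is the variance rate of $\chi$.

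Choose canonical coordinates in which the stationary covariance matrix is $u_0$ times the identity and $\mathbf l\cdot\mathbf r=lx$. The number $u_0$ is the square root of the determinant of the original covariance matrix, so $u_0\le\bar n+\frac12$. Let $Q_x,Q_p$ be the variance rates of $\xi_x,\xi_p$. Stationarity requires

$$-2u_0A_{xx}=Q_x+l^{-2},\qquad-2u_0A_{pp}=Q_p+e_p^2\equiv R .$$

The commutators $[x,p]=i$ and $[S+lx,p]=il$ are conserved. This requires

$$[d\xi_x,d\xi_p]=-i\,\mathrm{tr}A\,dt,\qquad[d\chi,d\xi_p]=-il\,A_{pp}\,dt .$$

The uncertainty relation for the first pair gives

$$Q_xR\ge Q_xQ_p\ge\frac{(Q_x+l^{-2}+R)^2}{16u_0^2}\ge\frac{Q_x(l^{-2}+R)}{4u_0^2}.$$

Since $\mathrm{tr}A\ne0$, we have $Q_x>0$, and so $l^2R\ge1/(4u_0^2-1)$. The uncertainty relation for the second pair now gives

$$\mathcal N\ge\frac{l^2R^2}{16u_0^2Q_p}\ge\frac{l^2R}{16u_0^2}\ge\frac1{16u_0^2(4u_0^2-1)}. \tag{17}$$

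Therefore $1-\eta\ge(8u_0^2-1)^{-2}$. With $u_0\le\bar n+\frac12$, this completes the proof of Result 3.

## VI. Finite memories and general noise

**Result 4.** *There is an absolute constant $c_0$ such that one qubit and a $d$-level memory attain*

$$1-\eta\le c_0\Big(\frac{\ln d}{d}\Big)^4. \tag{18}$$

*For every channel satisfying the hypotheses of Section VI.D, the same relative distance from the optimal Fisher information per use is attainable. In that case one further ancilla is used, with the dimension of the channel input.*

### A. Phase trackers

It is useful to separate the processing of the memory from the sensor that drives it. Let $G$ be a Hermitian operator on $\mathbb C^d$ with eigenstates $|g\rangle$. A rotation $e^{-i\theta G}$ by a Gaussian angle with mean $\mu$ and variance $\sigma^2$ gives the channel

$$\mathcal R_\mu:\ |g\rangle\langle g'|\mapsto e^{-i\mu(g-g')-\sigma^2(g-g')^2/2}\,|g\rangle\langle g'| . \tag{19}$$

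A *tracker* prepares a state, alternates $\mathcal R_\mu$ with an instrument $L$ times, and returns a bounded function $S$ of the outcomes. Its efficiency at $\mu=0$ is

$$\eta_{\rm tr}=\frac{\sigma^2(\partial_\mu\langle S\rangle)^2}{L\,\mathrm{Var}\,S}. \tag{20}$$

Let $\Phi$ be the sum of the $L$ angles. Differentiating their density gives $\partial_\mu\langle S\rangle=\langle S\Phi\rangle/\sigma^2$. Thus $\eta_{\rm tr}$ is the squared correlation coefficient of $S$ and $\Phi$, and

$$1-\eta_{\rm tr}\le\frac{\langle(S-\Phi)^2\rangle}{\mathrm{Var}\,\Phi}. \tag{21}$$

The moments of $S$ depend continuously on the $L$ channels. A sensor therefore inherits $\eta_{\rm tr}$ if it can approximate $\mathcal R_\mu$ and $\partial_\mu\mathcal R_\mu$ at $\mu=0$ arbitrarily well. Independent repetitions of the tracker extend it to long times.

Following a phase with weak measurements is familiar from clocks (Shiga and Takeuchi, 2012; Borregaard and Sørensen, 2013; Direkci *et al.*, 2025). A related fourth-power law governs laser coherence (Baker *et al.*, 2021).

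### B. A tracker with fourth-power error

We obtain the tracker by truncating the oscillator of Section V. Set

$$u=\frac{d}{300\ln d},\quad\nu=\frac1{8u^2},\quad\kappa=1,\quad s=\frac u{1-\nu},\quad\sigma^2=(1-2\nu)s,\quad L=\lceil u^4\rceil .$$

We may assume $u\ge1$, because Eq. (18) is empty for the remaining $d$ once $c_0$ is large enough.

*The full oscillator.* Start from the vacuum and alternate $e^{-i\theta_kp}$ with step 5. Equation (14) becomes $S-\Phi=\nu\sum_ka_k+x_0-a_L$. Hence

$$\langle(S-\Phi)^2\rangle\le\tfrac12+s(1+L\nu^2)\le2u,\qquad\tfrac67u^5\le\mathrm{Var}\,\Phi\le2u^5. \tag{22}$$

*Photon-number tails.* Average the memory over all angles and outcomes. At every stage, including partway through a displacement, it is a centered Gaussian state. Its quadratures are uncorrelated, with variances $v_x,v_p\le2u$. The generating function of its photon number $\hat n$ is

$$\langle z^{\hat n}\rangle=\prod_{v\in\{v_x,v_p\}}\big[1-(z-1)(v-\tfrac12)\big]^{-1/2}.$$

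For $z=1+1/4u$ this is at most 2, and $\ln z\ge1/5u$. The function $(n+1)^2z^{-n}$ decreases for $n\ge d-1$. Writing $\Pi$ for the projector onto $\hat n\ge d-1$, we find

$$\langle(\hat n+1)^2\Pi\rangle\le2d^2z^{1-d}\le3d^{-58}. \tag{23}$$

*Truncation.* Let $G$ be the compression of $p$ to the levels $\hat n<d$. After each step 5, test whether $\hat n<d$, and reset the memory to the vacuum if the test fails. Replace $S$ by its value $S_c$ clipped to $[-d^6,d^6]$. This defines a tracker on $\mathbb C^d$.

To compare the two processes, purify them, keeping the angles, probes and test results in separate registers. Call the final vectors $\Psi$ (full) and $\tilde\Psi$ (truncated). All operations are isometries. So $\Delta=\|\tilde\Psi-\Psi\|$ is at most the sum of the errors of the single operations, each evaluated on the *full* process.

A test contributes at most $2\langle\Pi\rangle^{1/2}=O(d^{-29})$. For a displacement acting on a vector $\phi$, we use

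$$\|(e^{-i\theta G}-e^{-i\theta p})\phi\|\le\int_0^1\|\theta\,(p-G)\,e^{-it\theta p}\phi\|\,dt .$$

The operator $p-G$ contains only the matrix elements of $p$ between levels $n-1$ and $n$ with $n\ge d$. Hence $(p-G)^2\le2(\hat n+1)\Pi$. By the Cauchy–Schwarz inequality and Eq. (23), the square of the integrand is at most

$$2\langle\theta^4\rangle^{1/2}\langle(\hat n+1)^2\Pi\rangle^{1/2}=O(d^{-28}).$$

Summing over $L\le d^4$ steps gives $\Delta=O(d^{-10})$.

Finally,

$$\|(S_c-\Phi)\tilde\Psi\|\le\|(S-\Phi)\Psi\|+\|(S-S_c)\Psi\|+d^6\Delta+\|\Phi(\tilde\Psi-\Psi)\| .$$

The first term is at most $\sqrt{2u}$. In the full process $S$ is Gaussian with variance $O(u^5)$, so the square of the second term is at most $\langle S^4\rangle/d^{12}=O(1)$. The third term is $O(d^{-4})$. Since $\Phi$ has the same distribution in both processes, the square of the last term is at most $2\Delta\langle\Phi^4\rangle^{1/2}=O(d^{-5})$.

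The truncated tracker thus has mean squared error $O(u)$. Equations (21) and (22) give

$$1-\eta_{\rm tr}=O(u^{-4})\le c_0(\ln d/d)^4. \tag{24}$$

### C. A tracker for small memories

The constant $c_0$ obtained in this way is large. For small $d$, a single step with the sine state of phase estimation (Bužek *et al.*, 1999) gives a useful closed form.

Let $G=\sum_{n=1}^dn|n\rangle\langle n|$ and $\alpha=\pi/(d+1)$, and prepare $\psi\propto\sum_n\sin(n\alpha)|n\rangle$. Write the truncated shift as $\sum_{n<d}|n+1\rangle\langle n|=H_1+iH_2$ with $H_1,H_2$ Hermitian, and measure $H_2$.

The rotation takes $H_2$ to $H_2\cos\theta+H_1\sin\theta$. Moreover,

$$H_1\psi=\cos\alpha\;\psi,\qquad\langle H_2\rangle=0,\qquad\langle H_2^2\rangle=\frac{d-1}{d+1}\sin^2\alpha .$$

Averaging over $\theta$ gives

$$\eta_{\rm tr}=\frac{\sigma^2}{\sinh\sigma^2+\frac{d-1}{d+1}\tan^2\alpha\,\cosh\sigma^2}. \tag{25}$$

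This exceeds $0.79$ for $d=8$ and $\sigma^2=0.6$. It exceeds $0.90$ for $d=16$ and $\sigma^2=0.45$.

### D. Driving the tracker with an arbitrary sensor

Let one use of the sensor be a finite-dimensional channel $\Lambda_\omega$. We assume a differentiable Stinespring isometry $J_\omega$ whose Kraus operators are linearly independent at $\omega=0$. Write $J$ and $\dot J$ for its value and derivative there. For Hermitian $h$ acting on the environment, put $\dot J_h=\dot J-ihJ$ and

$$F_\infty=4\min_{h:\ J^\dagger\dot J_h=0}\|\dot J_h^\dagger\dot J_h\| . \tag{26}$$

We assume that the constraint can be satisfied. This is exactly the case in which noise excludes Heisenberg scaling (Zhou and Jiang, 2021). Every adaptive protocol with $N$ uses then has Fisher information at most $NF_\infty$ (Demkowicz-Dobrzański and Maccone, 2014). We show that $\eta_{\rm tr}F_\infty$ per use is attainable for every tracker.

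*Coupling to the memory.* Choose a pure state $\psi$ of input and ancilla, and an observable $B$ on output and ancilla. Define

$$A_B=J^\dagger BJ,\qquad\zeta_B=(1-JJ^\dagger)BJ\psi,\qquad w=\|\zeta_B\|^2,\qquad m=2\,\mathrm{Re}\langle\dot J\psi|BJ\psi\rangle .$$

In one shot we prepare $\psi$, apply $e^{i\lambda A_B\otimes G}$, use the channel, apply $e^{-i\lambda B\otimes G}$, and discard sensor and ancilla. This multiplies the memory coherence $|g\rangle\langle g'|$ by

$$f=\langle\phi_{g'}|\phi_g\rangle,\qquad\phi_g=e^{-i\lambda gB}J_\omega e^{i\lambda gA_B}\psi .$$

At $\omega=0$, the first-order term of $\phi_g$ is $-i\lambda g\zeta_B$, which is orthogonal to $J\psi$. The second-order term has overlap $-\lambda^2g^2w/2$ with $J\psi$. Together with trace preservation of $\Lambda_\omega$, this gives

$$f=1-\tfrac12\lambda^2w(g-g')^2+O(\lambda^3),\qquad\partial_\omega f=-i\lambda m(g-g')+O(\lambda^2).$$

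Suppose $m\neq0$ and $w>0$. As $\lambda\to0$, a block of $N_\lambda=\lfloor\sigma^2/\lambda^2w\rfloor$ shots converges, with its derivative, to $\mathcal R_\mu$ with $\mu=N_\lambda\lambda m\omega$. By Eq. (20), the information per use is

$$\frac{(\partial_\omega\langle S\rangle)^2}{LN_\lambda\,\mathrm{Var}\,S}\longrightarrow\eta_{\rm tr}\,\frac{m^2}{w}. \tag{27}$$

For the dephasing qubit, take $\psi=|+\rangle$ and $B=Y$, with no ancilla. Then $m=q\tau$ and $w=1-q^2$. Letting $\tau\to0$ gives $\eta=\eta_{\rm tr}$, which proves Eq. (18).

*Optimal choice of $\psi$ and $B$.* It remains to show that $\sup m^2/w=F_\infty$. This duality underlies the optimal codes of Zhou and Jiang (2021). We give a short proof in the form needed here.

For any admissible $h$, we have $m=2\,\mathrm{Re}\langle\dot J_h\psi|\zeta_B\rangle$. Thus $m^2\le F_\infty w$.

Conversely, let $\psi$ purify an input state $\rho$ of full rank. The number $m$ is a real linear functional of $\zeta_B$. It is represented by a vector $\zeta$ in the real span of the $\zeta_B$, which satisfies

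$$\|\zeta\|^2=\sup_B\frac{m^2}{w},\qquad J^\dagger\zeta=0,\qquad\mathrm{Re}\langle2\dot J\psi-\zeta|BJ\psi\rangle=0\ \text{ for all }B .$$

Regard $2\dot J\psi-\zeta$ and $J\psi$ as matrices $\mathsf X$ and $\mathsf Y$, with columns indexed by the environment. The last condition says $\mathsf X\mathsf Y^\dagger+\mathsf Y\mathsf X^\dagger=0$.

The matrix $\mathsf Y$ has full column rank, because $\rho$ has full rank and the Kraus operators are independent. Projecting the condition onto the complement of the range of $\mathsf Y$ shows that $\mathsf X=\mathsf Y\mathsf k$ for some matrix $\mathsf k$. Substituting back gives $\mathsf k+\mathsf k^\dagger=0$. In other words, $\zeta=2\dot J_h\psi$ for some Hermitian $h$.

Since $J^\dagger\zeta=0$ and $\rho$ has full rank, this $h$ is admissible. Hence

$$\sup_B\frac{m^2}{w}\ge4\min_{h:\ J^\dagger\dot J_h=0}\mathrm{Tr}\,\rho\,\dot J_h^\dagger\dot J_h .$$

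The right side is concave and nonnegative in $\rho$, so its supremum over full-rank states equals its supremum over all states. The trace is linear in $\rho$ and convex in $h$. By the minimax theorem (Sion, 1958), that supremum is $F_\infty$. This completes the proof of Result 4.

## VII. Ensemble sensing without auxiliary qubits

We now return to Eq. (2) and allow no noiseless system at all.

**Result 5.** *For $M\ge4$, an ensemble of $M$ dephasing qubits attains the efficiency of every tracker with*

$$d=2^{M-\lceil\log_2M\rceil-1}$$

*levels. Consequently*

$$1-\eta=O(M^8\,16^{-M}) \tag{28}$$

*is attainable. For every $M\ge7$, the ensemble outperforms all parallel protocols.*

The memory is stored in an error-correcting code. A small deformation of the code, in the spirit of Zhou and Jiang (2020), lets all $M$ qubits sense at the same time.

### A. The code

Take the binary parity-check matrix whose $j$th column is a 1 followed by the binary digits of $j-1$. Any three columns are linearly independent, so this shortened extended Hamming code has distance at least four. It has at least $d$ codewords.

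Let the isometry $W$ map a basis of $\mathbb C^d$ to $d$ codewords, written in the basis $|\pm\rangle$. Since $Z_j$ flips the $j$th bit,

$$W^\dagger Z_jW=0,\qquad W^\dagger Z_jZ_kW=\delta_{jk},\qquad W^\dagger Z_jZ_kZ_lW=0 \tag{29}$$

for all $j,k,l$. We deform the code to

$$W_\lambda=W\cos\lambda G+\frac1{\sqrt M}\sum_jZ_jW\sin\lambda G . \tag{30}$$

By Eq. (29), $W_\lambda$ is an isometry and

$$B_j\equiv W_\lambda^\dagger Z_jW_\lambda=\frac{\sin2\lambda G}{\sqrt M},\qquad W_\lambda^\dagger Z_jZ_kW_\lambda=\delta_{jk}+O(\lambda^2). \tag{31}$$

### B. Recovery

The part of the error $Z_j$ that leaves the code is $E_j=Z_jW_\lambda-W_\lambda B_j$. By Eq. (31), the block matrix $\mathcal G$ with blocks $E_j^\dagger E_k$ equals $1+O(\lambda^2)$.

For small $\lambda$, the polar decomposition gives $E_j=\sum_kU_kC_{kj}$ with $C=\mathcal G^{1/2}$. The $U_k$ are isometries whose ranges are orthogonal to each other and to the code.

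After each interval $\tau$, we decode with the Kraus operators $W_\lambda^\dagger$ and $U_k^\dagger$. The remaining subspace, which is not reached at first order in $\tau$, is mapped to a fixed state. We then encode again with $W_\lambda$.

Write $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$, and note that $B_j^2+\sum_kC_{kj}^\dagger C_{kj}=1$. One round acts on the logical state as $1+\tau\mathcal L+O(\tau^2)$, where

$$\mathcal L=-\frac{i\omega}2\sum_j[B_j,\,\cdot\,]+\frac\Gamma2\sum_j\mathcal D[B_j]+\frac\Gamma2\sum_{j,k}\mathcal D[C_{kj}] .$$

The off-diagonal blocks of $C$ are $O(\lambda^2)$. The diagonal blocks are Hermitian, so $\mathcal D[C_{jj}]=\mathcal D[C_{jj}-1]$, and $C_{jj}-1=O(\lambda^2)$. The last sum is therefore $O(\lambda^4)$. We obtain

$$\mathcal L=-\frac{i\omega\sqrt M}{2}[\sin2\lambda G,\,\cdot\,]+\frac\Gamma2\,\mathcal D[\sin2\lambda G]+O(\lambda^4), \tag{32}$$

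with a remainder that does not depend on $\omega$.

### C. Sensitivity

Run this error correction for a time $t=\sigma^2/(2\Gamma\lambda^2)$, and put $\mu=\sqrt M\lambda t\,\omega$. Take first $\tau\to0$ and then $\lambda\to0$. The logical channel converges, with its $\mu$-derivative, to

$$\exp\big(-i\mu[G,\cdot\,]+\sigma^2\mathcal D[G]\big)=\mathcal R_\mu .$$

The tracker's instruments are applied to the logical system between these periods. Equations (3) and (20) give

$$\eta=\frac{2\Gamma\,(\sqrt M\lambda t)^2}{Mt\,\sigma^2}\,\eta_{\rm tr}=\eta_{\rm tr}. \tag{33}$$

Since $2^M/4M<d<2^M$, Eq. (24) implies Eq. (28). For large $M$, this beats the bound $4^{-M}$ that Result 1 places on all cyclic protocols with the same qubits.

For the comparison with parallel protocols, Eq. (25) suffices.

- For $M=7$ we have $d=8$ and $\eta>0.79$, while Eq. (4) gives $\eta<0.66$.
- For $8\le M<162$ we may use 16 levels. Then $\eta>0.90$, which exceeds the bound (4).
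- For $M\ge162$ we have $d\ge M$. Choosing $\sigma^2=M^{-1/2}$ gives $1/\eta\le1+1/M+11M^{-3/2}<1+\sqrt{2/M}$.

This completes the proof of Result 5.

## VIII. Outlook

The factor $\sqrt e$ in the Ramsey sensitivity can be almost entirely removed without a large entangled ensemble. In the ideal model, one oscillator holding one quantum on average leaves a 0.35% deficit in Fisher information. Memories made of qubits close the gap exponentially in the number of qubits, and for dephasing the sensor qubits themselves can provide the memory.

These gains cost time and control. In the example of Section V.D, the memory integrates over about $1/\kappa\approx1500$ shots, or $74\,T_2$, and must remain coherent for considerably longer. The finite-memory results use the limit $\lambda\to0$. Dead times and faulty gates have not been included, and all sensitivities refer to small signals near a known operating point.

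Three questions remain open.

1. We have proved the fourth-power law optimal only among linear readouts of one oscillator. Whether a general protocol with $D$ levels can beat $D^{-4}$ is not settled, and the logarithm in Eq. (18) may be removable.
2. The value $0.419$ is a lower bound on the best efficiency of a bare qubit. The exact optimum is unknown.
3. Result 5 uses the fact that dephasing can be corrected by a classical code. Its analog for ensembles with energy relaxation remains to be found.

## Appendix A: Table of symbols

| Quantity | Symbol |
|---|---|
| Signal, coupling, frequency shift | $V$, $\gamma$, $\omega=\gamma V$ |
| Dephasing rate, coherence after one interval | $\Gamma=1/T_2$, $q=e^{-\Gamma\tau}$ |
| Sensitivity, efficiency, tracker efficiency | $v_{\min}$, $\eta$, $\eta_{\rm tr}$ |
| Number of qubits, shots, tracker steps | $M$, $N$, $L$ |
| Total dimension, memory dimension | $D$, $d$ |
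| Mean occupation, quadrature variance parameter | $\bar n$, $u$ |
| Coupling to the memory | $\lambda$ |
| Readout rate, accumulated noise fraction, probe variance | $\kappa$, $\nu$, $s$ |
| Tracker generator, drift, step variance | $G$, $\mu$, $\sigma^2$ |
| Accumulated phase, output of the protocol | $\Phi$, $S$ |
| Optimal Fisher information per channel use | $F_\infty$ |
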